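\documentclass[aps,prl,amsmath,amssymb,floatfix,reprint]{revtex4-1}
\usepackage{tikz}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\m}[1]{\mathbf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Backward retrieval of polarization qubits with efficiency
approaching unity in birefringent and anisotropically absorbing materials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Backward retrieval removes the 54\% reabsorption limit of photon-echo
quantum memories. For a polarization qubit in a birefringent material,
however, the two components obey different phase-matching conditions, and
the usual two-crystal compensation fails. Here we show theoretically that
one crystal, a fixed mirror, a quarter-wave plate and three successive
recalls solve this problem. The qubit is preserved, and the ideal
efficiency is $(1-e^{-d_1})^2(1-e^{-d_2})^2$, where $d_1$ and $d_2$ are the
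optical depths along the dielectric axes. No cavity or separation into two
paths is needed, the absorption axes are arbitrary, and wave-plate errors
affect only the efficiency. We also bound what a single recall can do. For
linear dipoles it can approach unit efficiency only if they all lie along
the dielectric axes or all lie at $45^\circ$, and its optimal efficiency
for the least favorable material is exactly $\pi^2/16$.
\end{abstract}

\maketitle

Quantum repeaters need memories that are efficient and that hold many
temporal modes~\cite{Sangouard2011}. Atomic frequency combs in
rare-earth-doped crystals can offer both~\cite{Afzelius2009}, but most of
these crystals refract and absorb two orthogonal polarizations differently.
Clausen, Bussi\`eres, Afzelius and Gisin~\cite{Clausen2012} showed that two
crossed crystals nevertheless store a polarization qubit faithfully, when
the principal axes of absorption and refraction coincide. Related
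demonstrations used a wave plate between two crystals~\cite{Zhou2012}, a
double pass~\cite{Laplane2016}, or a cut with nearly isotropic
absorption~\cite{Jin2022}. All of them rely on forward emission, for which
reabsorption restricts the efficiency to
$4/e^2\approx54\%$~\cite{Sangouard2007}. Backward emission has no such
restriction~\cite{Moiseev2001,Afzelius2009}, and it was recently observed
in a solid-state spin-wave memory~\cite{Xu2026}. It extends to polarization
qubits when birefringence is negligible~\cite{Viscor2011,Clausen2012}.
Otherwise, as Clausen \emph{et al.} pointed out, light returning from
different depths carries different birefringent phases, and their
arrangement cannot in general reach unit efficiency.

The known routes to high efficiency avoid this obstacle. One can send the
two polarizations along separate paths, which must be
balanced~\cite{Gundogan2012,Wang2019}, or let several passes
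interfere~\cite{Shakhmuratov2019,Burdekin2024}. One can use a gradient
echo~\cite{Hedges2010}, whose required optical depth grows with the number
of modes. Finally, one can add an impedance-matched
cavity~\cite{Afzelius2010}, an approach that has now reached
90\%~\cite{Sun2026,Liu2026}.

In this Letter, we remove the obstacle itself. We present a scheme in which
both components of the qubit share one path and leave a strongly
birefringent crystal backward, with an efficiency that tends to one. To our
knowledge it is the first to do so for an arbitrary absorption tensor. We
then prove that one recall is in general insufficient, whatever wave plates
and control fields are used, and we find the optimal one-recall memory for
a range of materials. All results are analytical and are derived in the
Appendix.

\begin{figure}[!t]
\centering
\begin{tikzpicture}[>=stealth,font=\footnotesize]
\draw[fill=gray!15] (4.5,-0.4) rectangle (6.7,0.4);
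\node at (5.6,0) {crystal};
\draw[->] (6.8,0) -- (7.2,0) node[right] {$z$};
\draw[<->] (0.6,0.6) node[left] {in/out} -- (4.5,0);
\draw[<->] (4.5,0) -- (0.6,-0.6) node[left] {mirror\ };
\draw[very thick] (0.55,-0.3) -- (0.65,-0.9);
\draw[fill=white] (1.7,-0.7) rectangle (1.82,-0.15);
\node at (1.76,-0.95) {$\lambda/4$};
\end{tikzpicture}

\smallskip
{\footnotesize
\begin{tabular}{lcccc}
\hline
Time & $0$ & $T$ & $2T$ & $3T$\\
Total shift & $0$ & $2k_1$ & $2k_2$ & $2k_1+2k_2$\\
Component 1 & in, $D_1$ & $D_1\to D_2$ & silent & out, $D_2$\\
Component 2 & in, $D_2$ & silent & $D_2\to D_1$ & out, $D_1$\\
\hline
\end{tabular}}
\caption{Three-recall scheme. The angle is exaggerated and the control
beams are omitted. Each component visits the mirror once and is stored
again on the other axis. The times exclude waits in the spin state.}
\label{fig:scheme}
\end{figure}

The arrangement is shown in Fig.~\ref{fig:scheme}. The crystal has length
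$L$, and its dielectric axes $D_1$ and $D_2$ are perpendicular to $z$.
Light polarized along $D_j$ has longitudinal wave number $k_j$ and sees a
comb-averaged optical depth $d_j=\alpha_jL$. We write $d=d_1+d_2$ and
$\Delta k=|k_2-k_1|$. The birefringence is strong, in the sense that
$\epsilon=1/(\Delta kL)$ is small. For one of the crystals of
Ref.~\cite{Clausen2012}, $\epsilon$ is of order $10^{-3}$. The comb
rephases at the times $mT$ with amplitude $\rho_m$, where $\rho_m=1$ for an
ideal comb. Between two rephasing times, control pulses move the excitation
to a spin level and back. This multiplies the atomic coherence by
$e^{-i\kappa z}$, which we call a shift by $\kappa$. An excitation absorbed
along $D_j$ radiates backward along $D_j$ if it has been shifted by $2k_j$
since its absorption. If no phase-matching condition is met, it remains
stored.

The scheme consists of the three shifts
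\begin{equation}
2k_1,\qquad 2k_2-2k_1,\qquad 2k_1 .
\label{eq:shifts}
\end{equation}
The qubit enters at a small angle, so that backward echoes leave in the
specular direction, where a mirror returns them through a quarter-wave
plate. After the first shift, component~1 is emitted at time $T$ and is
reabsorbed along $D_2$. After the second, component~2 has accumulated
$2k_2$. It is emitted at $2T$ and is reabsorbed along $D_1$. After the
third, component~1 has accumulated $2k_2$ since its reabsorption, and
component~2 has accumulated $2k_1$. Both are now phase matched, and they
leave together along the input path.

Each component has thus been stored for one period along $D_1$ and for two
periods along $D_2$. Let $r_1$ and $r_2$ be the amplitudes of these two
processes, and let $\m J$ be the Jones matrix of the round trip to the
mirror. The output state is
\begin{equation}
\ket{\Psi_f}=\big[r_1r_2J_{12}\,\m X+O(\epsilon)\big]\ket{\Psi_i},
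\label{eq:main}
\end{equation}
where $\m X$ exchanges $D_1$ and $D_2$. Up to this fixed exchange, every
state is preserved with an infidelity $O(\epsilon^2)$. With ideal controls
and optics, the efficiency for $\epsilon\to0$ is
\begin{equation}
\eta=|\rho_1\rho_2|^2\,(1-e^{-d_1})^2(1-e^{-d_2})^2 .
\label{eq:eta}
\end{equation}
For an ideal comb it tends to one with increasing optical depth. If one
axis absorbs weakly or not at all, the crystal can be replaced by a crossed
pair of the same total length. Both $d_1$ and $d_2$ in Eq.~\eqref{eq:eta}
then become $d/2$.

Equation~\eqref{eq:main} requires no balancing. It holds for any absorption
tensor, for doping that varies along the crystal, and for control
amplitudes and phases that vary slowly with depth. It also holds for any
reciprocal optics in the return arm. A wrong retardance, a misoriented wave
plate or a birefringent window in that arm changes only the scalar
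$J_{12}$, because light that returns with the wrong polarization is not
phase matched at $3T$. Errors of this kind were among those suspected of
causing the residual polarization dependence in Ref.~\cite{Clausen2012}. We
do require that the first and third control operations agree up to a
constant factor, and that the mirror be stable between the two reflections.
An adjustable spin storage time can be placed in the second operation.

We note that the ingredients of the scheme have precedents. Echoes have
been silenced by phase mismatch~\cite{Damon2011} and recalled at later
revivals of a comb~\cite{Lauritzen2011}. Exposing each component to both
axes is the idea of Refs.~\cite{Clausen2012,Zhou2012}, and
Ref.~\cite{Laplane2016} does so with a mirror and a quarter-wave plate.
Letting two amplitudes undergo the same operations in opposite order is the
principle of autocompensating interferometers~\cite{Muller1997}. What is
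new is the sequence~\eqref{eq:shifts}, which converts two incompatible
phase-matching conditions into a single one.

Let us now ask how well one can do with a single backward recall. We allow
any stack of strongly birefringent crystals of a given material and cut,
with total length $L$ and arbitrary wave plates in front of and between
them. The control may multiply the coherence of each atom by any number of
modulus at most one. For this question we take an ideal comb and linear
(real) transition dipoles, and we let $\eta_1$ be the efficiency for the
worst input polarization. The answer involves two material constants. One
is the dichroism $\delta=(\alpha_1-\alpha_2)/(\alpha_1+\alpha_2)$, where we
choose $\alpha_1\ge\alpha_2$. The other is a number $\gamma$, defined in
Eq.~\eqref{eq:gamma}, which depends on the dipole orientations and lies
between $\pi/4$ and $1$. In the limit $\epsilon\to0$, the supremum over all
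stacks and controls satisfies
\begin{equation}
\gamma\,(1-e^{-d/2})\le\sup\sqrt{\eta_1}\le
\frac{\gamma+\delta}{1+\delta}\,(1-e^{-d_1}).
\label{eq:bounds}
\end{equation}
The lower bound is approached by stacks that preserve the qubit. The two
bounds coincide when $\delta=0$.

Two consequences follow. First, a single recall can approach unit
efficiency if and only if $\gamma=1$. This happens precisely when the
dipoles, projected on the $D_1$--$D_2$ plane, either all lie along the
dielectric axes or all lie at $45^\circ$ to them. For every other material,
three recalls at large optical depth outperform all one-recall memories of
this class. Second, some materials have $\delta=0$ and $\gamma=\pi/4$.
Hence, with unrestricted optical depth,
\begin{equation}
\min_{\text{materials}}\ \sup\eta_1=\frac{\pi^2}{16}\approx61.7\% .
\label{eq:worst}
\end{equation}

\begin{table}[t]
\begin{ruledtabular}
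\begin{tabular}{lccc}
Scheme & $d=6$ & $d=12$ & $\sup_d$\\
\hline
Forward, crossed pair~\cite{Clausen2012} & 45\% & 9\% & 54\%\\
One recall, optimal & 80\% & 88\% & 89\%\\
Three recalls, one crystal & 72\% & 96\% & 100\%\\
Three recalls, crossed pair & 82\% & 99\% & 100\%\\
\end{tabular}
\end{ruledtabular}
\caption{Ideal efficiencies at equal total length, for a material with a
single dipole tilt and $d_1=2d_2$. The first row is $(d/2)^2e^{-d/2}$. The
others follow from Eqs.~\eqref{eq:crossed} and~\eqref{eq:eta}.}
\label{tbl:eff}
\end{table}

The optimum is especially simple when all dipoles make the same angle
$\pm\theta$ with $D_1$. Such a tilt occurs in
Pr$^{3+}$:Y$_2$SiO$_5$~\cite{Sabooni2016}. The shift $k_1+k_2$ then recalls
each component backward in the \emph{other} polarization. This is the
analog for a memory of exchange Bragg reflection~\cite{Yeh1979} and of
phase conjugation with orthogonal pumps~\cite{McKinstrie2003}. One crystal,
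with no wave plate or mirror, preserves the qubit with efficiency
\begin{equation}
\eta_1=\frac{4d_1d_2}{(d_1+d_2)^2}\,(1-e^{-d/2})^2 .
\label{eq:crossed}
\end{equation}
We prove that no stack and no control does better, at any optical depth,
provided that $\delta^2\le(7-\sqrt{33})/8$. This covers
$1\le d_1/d_2\le2.3$. Table~\ref{tbl:eff} compares the schemes.

Finally, we consider the cost of the three recalls. Two $\pi$ pulses with
the same polarization, equal transverse wave vectors and longitudinal
components $\pm\kappa/2$ produce a shift $\kappa$. The small second shift
needs either one pair incident from the side or two nearly longitudinal
pairs. There are thus at least six pulses, and each contributes its
transfer efficiency as a factor. For square teeth of finesse $F$, the peak
optical depths are $Fd_j$ and $|\rho_m|=|\sin(m\pi/F)|/(m\pi/F)$, so that
$|\rho_1\rho_2|^2\approx0.85$ at $F=10$. The angle of incidence must exceed
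the beam divergence without spoiling the overlap of the beams, which calls
for a crystal much shorter than the Rayleigh range. These demands go well
beyond the backward retrieval demonstrated in Ref.~\cite{Xu2026}, and a
cavity remains preferable when little optical depth is available.

To conclude, strong birefringence and anisotropic absorption place no
fundamental limit on the backward retrieval of a polarization qubit carried
by one beam. For most dipole orientations they do limit a single recall,
and an intermediate re-storage of each component lifts that limit. As in an
ordinary comb, the efficiency is independent of the temporal shape of the
input, so the scheme applies equally to trains of qubits that fit between
the control operations.

\appendix*
\section{Appendix}

We first specify the model. We use the linear Maxwell--Bloch equations for
paraxial plane waves~\cite{Afzelius2009}, and neglect the transit time and
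surface reflections. The comb is much wider than the signal spectrum, so we
neglect the dispersion due to its edges~\cite{Moiseev2012}. Each atom
couples to the signal through one transition. Atoms of class $a$ have a
two-component coupling vector $g_a$, which may be complex and depend on
$z$. It is normalized so that the comb-averaged absorption tensor is
$\m A=\sum_ag_a^*g_a^T$, with $\alpha_j=A_{jj}$. Let
$\m K=\diag(k_1,k_2)$, with $\Delta k\le\frac12\min(k_1,k_2)$. The forward
and backward Jones vectors $E^\pm$, which include their spatial carriers,
and the coherences $b_a$ at detuning $\omega$ obey
\begin{align*}
\partial_tb_a&=-i\omega b_a+ig_a^T(E^++E^-),\\
\pm\partial_zE^\pm&=i\m KE^\pm+i\sum_ag_a^*\int h(\omega)\,b_a\,d\omega .
\end{align*}
The Fourier transform $\int h(\omega)e^{-i\omega t}d\omega$ of the comb is
a train of delta functions at $t=mT$ with weights $\rho_m$, where
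$\rho_0=1$.

The signal fields occupy time bins around $t=nT$, each wide enough to
include the delay to the mirror. The control between bins $n-1$ and $n$
multiplies $b_a$ by $c_{n,a}(z)$, with $|c_{n,a}|\le1$. We assume that
amplitude left behind by an imperfect transfer is lost, and that the
controls do not excite ground-state atoms. The evolution is then linear and
passive, so its Jones matrices also apply to single-photon amplitudes.

Integrating the first equation gives an instantaneous term, which produces
the absorption $-\m A/2$, and delayed terms from earlier bins. As usual, we
omit the instantaneous coupling between counterpropagating waves. Let
$\m G(z,z')$ solve $\partial_z\m G=\pm(i\m K-\m A/2)\m G$ for
$z\gtrless z'$, with $\m G(z',z')=\m I$. Since $\m A\ge0$, we have
$\|\m G\|\le1$. If $\psi_n$ is incident in bin $n$, the total field in that
bin is
\begin{multline}
E_n(z)=\m G(z,0)\psi_n\\
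-\sum_{m<n}\rho_{n-m}\int_0^L\m G(z,z')\m C_{nm}(z')E_m(z')\,dz',
\label{eq:rec}
\end{multline}
where
\begin{equation*}
\m C_{nm}=\sum_ac_{n,a}\cdots c_{m+1,a}\;g_a^*g_a^T .
\end{equation*}
The second term of Eq.~\eqref{eq:rec}, taken at $z=0$, is the backward
output. We write it as $\sum_{m<n}\m R_{nm}\psi_m$.

Below, $O(\epsilon)$ denotes a term bounded by a constant times $\epsilon$,
uniformly in position. The constant may depend on the number of crystals
and on the profiles, as functions of $z/L$, of $L\m A$ and of the control
envelopes. It does not depend on $k_1$ or $k_2$. We call a function slowly
varying if its size and total variation are bounded independently of $k_1$
and $k_2$, and we assume this of $\m A$. For such a function $\chi$ and
$|\kappa|\ge\Delta k$, integration by parts over any interval gives
\begin{equation}
\Big|\int e^{i\kappa z}\chi(z)\,dz\Big|
\le\frac{2\sup|\chi|+\operatorname{Var}\chi}{\Delta k}.
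\label{eq:osc}
\end{equation}

Let $\m A_0=\diag(\alpha_1,\alpha_2)$, and let $\m G_0$ be the diagonal
propagator obtained by replacing $\m A$ with $\m A_0$. For $z>z'$,
\begin{equation*}
\m G-\m G_0=-\tfrac12\int_{z'}^z\m G_0(z,s)(\m A-\m A_0)\m G(s,z')\,ds .
\end{equation*}
Write $\m G=\m G_0+(\m G-\m G_0)$ under the integral. Because
$\m A-\m A_0$ is off-diagonal, the first part oscillates as
$e^{\pm i\Delta ks}$ and is $O(\epsilon)$ by Eq.~\eqref{eq:osc}. Gronwall's
inequality then yields
\begin{equation}
\m G=\m G_0+O(\epsilon),
\label{eq:G}
\end{equation}
and the same holds for $z<z'$. Transmission is therefore insensitive to
$A_{12}$ at strong birefringence, in agreement with
Ref.~\cite{Sabooni2016}.

We can now derive Eq.~\eqref{eq:main}. Take
\begin{equation*}
c_{1,a}=c_{3,a}=p_a\,e^{-2ik_1z},\qquad c_{2,a}=q_a\,e^{-2i(k_2-k_1)z}.
\end{equation*}
The envelopes $p_a(z)$ and $q_a(z)$ describe imperfect transfers and spin
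dephasing, and ideally equal one. We assume that each $\m C_{nm}$ is
$e^{-i\kappa_{nm}z}$ times a slowly varying matrix, where
\begin{align*}
\kappa_{10}=\kappa_{32}&=2k_1, & \kappa_{21}&=2k_2-2k_1,\\
\kappa_{20}=\kappa_{31}&=2k_2, & \kappa_{30}&=2k_1+2k_2 .
\end{align*}
Since the factors $c_{n,a}$ commute, $\m C_{10}=\m C_{32}$ and
$\m C_{20}=\m C_{31}$.

We claim that each $E_n$ is, up to $O(\epsilon)$, a sum of four waves
$e^{\pm ik_jz}$ polarized along $D_j$, with slowly varying envelopes. For
the incident term this is Eq.~\eqref{eq:G}. Suppose that it holds for all
$m<n$. The integral operators in Eq.~\eqref{eq:rec} have norm at most $d$
on bounded functions, so the remainders stay $O(\epsilon)$, and we may
replace $\m G$ by $\m G_0$. A wave with wave number $sk_l$ in bin $m$ then
drives a wave with wave number $s'k_j$ in bin $n$, where $s,s'=\pm1$,
through an integral of the form~\eqref{eq:osc} with
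\begin{equation*}
\kappa=sk_l-s'k_j-\kappa_{nm}.
\end{equation*}
The possible values of $sk_l-s'k_j$ are $0$, $\pm\Delta k$,
$\pm(k_1+k_2)$, $\pm2k_1$ and $\pm2k_2$. Comparing them with the list above
shows that $\kappa=0$ only if $\kappa_{nm}=2k_j$, $l=j$, $s=1$ and $s'=-1$.
These terms give slowly varying envelopes. All others have
$|\kappa|\ge\Delta k$ and are $O(\epsilon)$. This proves the claim.

The surviving terms turn forward waves into backward waves. Thus the only
forward waves are the incident ones, and backward waves drive no later
echoes. With $\m\Pi_j$ the projector on $D_j$, we obtain, up to
$O(\epsilon)$,
\begin{gather*}
\m R_{10}=\m R_{32}=-r_1\m\Pi_1,\qquad
\m R_{20}=\m R_{31}=-r_2\m\Pi_2,\\
\m R_{21}=\m R_{30}=0,
\end{gather*}
with
\begin{align*}
r_1&=\rho_1\int_0^L\sum_ap_a|g_{a1}|^2\,e^{-\int_0^z\alpha_1}\,dz,\\
r_2&=\rho_2\int_0^L\sum_ap_aq_a|g_{a2}|^2\,e^{-\int_0^z\alpha_2}\,dz .
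\end{align*}

The crystal and the controls conserve the transverse wave vector, whereas
the mirror reverses it. The incident and the returned light therefore obey
two independent copies of Eq.~\eqref{eq:rec}. The output of the first copy,
multiplied by $\m J$, is the input of the second. The output of the second
copy in bin~2 is given by $\m R_{21}\m J\m R_{10}=0$, and in bin~3 by
\begin{multline*}
\m R_{31}\m J\m R_{10}+\m R_{32}\m J\m R_{20}\\
=r_1r_2\,(\m\Pi_2\m J\m\Pi_1+\m\Pi_1\m J\m\Pi_2).
\end{multline*}
If $\m W$ is the one-way Jones matrix of the return arm, reciprocity gives
$\m J\propto\m W^T\m W$. Hence $J_{12}=J_{21}$, which proves
Eq.~\eqref{eq:main}. A constant factor between $c_3$ and $c_1$ multiplies
both terms equally. A quarter-wave plate at $45^\circ$ gives $|J_{12}|=1$,
and $p_a=q_a=1$ gives $r_j=\rho_j(1-e^{-d_j})$. This proves
Eq.~\eqref{eq:eta}.

For a crossed pair, label the two modes by their polarization in the first
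crystal, and replace $k_jz$ in the controls by the phase that mode $j$ has
accumulated up to $z$. In the second crystal the local wave numbers are
merely exchanged, so the same terms survive. Each mode now has optical
depth $d/2$.

We turn to a single recall, with real $g_a$, homogeneous crystals and
$\rho_1=1$. In each crystal we use its own axes. Let $\m M(z)$ be the
forward propagator from the entrance to depth $z$, including the wave
plates. These are lossless and reciprocal, and $\m A$ is symmetric, so the
backward propagator is $\m M^T$. Equation~\eqref{eq:rec} gives the
symmetric matrix
\begin{equation}
\m R=-\int_0^L\sum_ac_a\,\m M^Tg_ag_a^T\m M\,dz .
\label{eq:R}
\end{equation}
Put $\alpha=\alpha_1+\alpha_2$ and $g=(g_{a1},e^{i\phi}g_{a2})^T$. Let
$\langle\cdot\rangle$ denote the sum over $a$ together with the average
over $\phi$. We define
\begin{equation}
\gamma=\frac1\alpha\max_{\m V}\big\langle|g^T\m Vg|\big\rangle
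=\frac2\alpha\max_{e_\pm}\big\langle|g^Te_+|\,|g^Te_-|\big\rangle ,
\label{eq:gamma}
\end{equation}
where $\m V$ runs over symmetric unitary matrices and $(e_+,e_-)$ over
orthonormal bases. Here and below we use Takagi's
factorization~\cite{Horn}: a complex symmetric $2\times2$ matrix with
singular values $s_1\ge s_2$ equals $s_1w_1w_1^T+s_2w_2w_2^T$ for some
orthonormal $w_1,w_2$. The two maxima agree because
$w_1w_1^T+w_2w_2^T=e_+e_-^T+e_-e_+^T$ when
$e_\pm=(w_1\pm iw_2)/\sqrt2$.

For a uniformly random basis, $x=|g^Te_+|^2/|g|^2$ is uniform on $[0,1]$.
Therefore $\gamma\ge2\int_0^1\sqrt{x(1-x)}\,dx=\pi/4$. Consider a material
in which the angle $\theta$ between dipole and $D_1$, weighted by
$|g_a|^2$, has $\cos^2\theta$ uniform on $[0,1]$. Then $g$ is uniformly
distributed on the Poincar\'e sphere, so every basis gives $\pi/4$, and
$\delta=0$. Equation~\eqref{eq:worst} will thus follow from
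Eq.~\eqref{eq:bounds}.

Clearly $\gamma\le1$. Equality holds if and only if some unit vector
$e_+=(\nu_1,\nu_2)^T$ satisfies $|g^Te_+|^2=|g|^2/2$ for all $a$ and
$\phi$. Independence of $\phi$ requires $g_{a1}g_{a2}\nu_1\nu_2=0$. If
$\nu_1\nu_2\ne0$, every dipole lies along an axis. If $\nu_1\nu_2=0$, every
dipole has $|g_{a1}|=|g_{a2}|$. Conversely, $\m V=\m I$ and $\m V=\m X$
give $\gamma=1$ in these two cases.

To prove the upper bound in Eq.~\eqref{eq:bounds}, apply Takagi's
factorization to $\m R$. It provides a symmetric unitary $\m V$ for which
$\tr(\m R\m V)$ is the sum of the singular values of $\m R$. This sum is at
least $2\sqrt{\eta_1}$, so
\begin{equation*}
2\sqrt{\eta_1}\le\int_0^L\sum_a|g_a^T\m M\m V\m M^Tg_a|\,dz .
\end{equation*}
The control no longer appears. By Eq.~\eqref{eq:G} we may replace $\m M$
with the propagator $\m M_0$ built from $\m G_0$. Set
$\m B=\m M_0\m V\m M_0^T$. Over one beat length inside a crystal, the
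birefringent phase $\phi$ completes a turn, while the attenuation factors
change by $O(\epsilon)$. Hence
\begin{equation}
2\sqrt{\eta_1}\le\int_0^Lf\,dz+O(\epsilon),\qquad
f=\big\langle|g^T\m Bg|\big\rangle .
\label{eq:f}
\end{equation}

Write $\m B=s_1w_1w_1^T+s_2w_2w_2^T$ and
$\beta_i=w_i^\dagger\m A_0w_i=\langle|g^Tw_i|^2\rangle$, so that
$\beta_1+\beta_2=\alpha$. At the entrance $s_1=s_2=1$. Birefringence and
wave plates leave the singular values unchanged, and absorption contributes
$-(\m A_0\m B+\m B\m A_0)/2$ to $\partial_z\m B$. Differentiating
$\tr\m B^\dagger\m B$ and $|\det\m B|$ gives
\begin{equation}
\begin{split}
\partial_z(s_1^2+s_2^2)&=-2(\beta_1s_1^2+\beta_2s_2^2),\\
\partial_z(s_1s_2)&=-\alpha s_1s_2 .
\end{split}
\label{eq:s}
\end{equation}
It follows that $\partial_z(s_1+s_2)=-(\beta_1s_1+\beta_2s_2)$. Now $\m B$
is the sum of $s_2$ times a symmetric unitary matrix and
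$(s_1-s_2)w_1w_1^T$. Therefore
\begin{align*}
f&\le\gamma\alpha s_2+\beta_1(s_1-s_2)\\
&=-\partial_z(s_1+s_2)-(1-\gamma)\alpha s_2 .
\end{align*}
Both singular values of $\m M_0$ are at least $e^{-\alpha_1z/2}$, so
$s_1\ge s_2\ge e^{-\alpha_1z}$. Integration yields
\begin{equation*}
\int_0^Lf\,dz\le\Big[2-(1-\gamma)\frac{\alpha}{\alpha_1}\Big](1-e^{-d_1}).
\end{equation*}
Since $\alpha/\alpha_1=2/(1+\delta)$, this is the upper bound.

For the lower bound, let the columns of $\m Y$ be an optimal basis in
Eq.~\eqref{eq:gamma}, and let $\m Z=\diag(1,-1)$. Take $4N$ crystals of
equal length. Choose the wave plates so that, without absorption, the
propagator in the crystal starting at $z_i$ would be
$\m U=e^{i\m K(z-z_i)}\m Y\m P_i$, where $\m P_i$ cycles through $\m I$,
$\m Z$, $\m X$ and $\m X\m Z$. Writing $\m M_0=\m U\hat{\m M}$, we have
\begin{equation*}
\partial_z\hat{\m M}
=-\tfrac12\m P_i^\dagger\m Y^\dagger\m A_0\m Y\m P_i\,\hat{\m M}.
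\end{equation*}
The four generators average to $-\alpha\m I/4$. Each cycle thus multiplies
$\hat{\m M}$ by $e^{-d/(4N)}\m I+O(N^{-2})$, and
$\hat{\m M}=e^{-\alpha z/4}\m I+O(N^{-1})$.

Let $u=\m U^Tg_a$, and choose $c_a=(u_1u_2)^*/|u_1u_2|$, with $c_a=0$ where
$u_1u_2=0$. (If the control and signal dipoles are parallel, this is the
phase imprinted by two counterpropagating, orthogonally polarized adiabatic
pulses.) Both off-diagonal entries of $c_auu^T$ equal $|u_1u_2|$, and
$\langle|u_1u_2|\rangle=\gamma\alpha/2$ in every crystal. The diagonal
entries change sign under $u\to\m Zu$, so their averages cancel in each
cycle. Equation~\eqref{eq:R} becomes
\begin{equation*}
\m R=-\gamma(1-e^{-d/2})\,\m X+O(N^{-1})+O(\epsilon).
\end{equation*}
Letting $\epsilon\to0$ and then $N\to\infty$ completes the proof of
Eq.~\eqref{eq:bounds}.

It remains to treat a single tilt $\pm\theta$, with $0<\theta\le45^\circ$.
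Here $\delta=\cos2\theta$, and we set
$\sigma=\sin2\theta=2\sqrt{d_1d_2}/d$. In one crystal, choose
$c_a=\operatorname{sgn}(g_{a1}g_{a2})\,e^{-i(k_1+k_2)z}$. For parallel
control and signal dipoles, this corresponds to a forward pulse polarized
along $D_1$ and a backward pulse polarized along $D_2$. The diagonal
entries of Eq.~\eqref{eq:R} are $O(\epsilon)$ by Eq.~\eqref{eq:osc}. Since
$\sum_a|g_{a1}g_{a2}|=\sigma\alpha/2$, we find
\begin{equation*}
\m R=-\sigma(1-e^{-d/2})\,\m X+O(\epsilon),
\end{equation*}
which gives Eq.~\eqref{eq:crossed}.

To show that this is optimal, return to Eq.~\eqref{eq:f} for an arbitrary
stack. Let $\zeta=\alpha z$. By Eq.~\eqref{eq:s} we can write
$s_{1,2}=e^{-\zeta/2\pm\tau}$, and we put $y=\sinh\tau$. Let
$\xi_i=g^Tw_i/|g|$, with Stokes parameters $S_3=|\xi_1|^2-|\xi_2|^2$ and
$S_1=2\operatorname{Re}(\xi_1\xi_2^*)$. Then
\begin{equation*}
|e^\tau\xi_1^2+e^{-\tau}\xi_2^2|^2=(y+S_3\cosh\tau)^2+S_1^2 .
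\end{equation*}
If $Q$ is the average of this expression over $\phi$, the Cauchy--Schwarz
inequality gives $f\le\alpha e^{-\zeta/2}\sqrt Q$. As $\phi$ varies, the
Stokes vector runs uniformly around a circle of radius $\sigma$ centered at
$\delta\mu$, where $\mu$ is a unit vector common to all classes. The
averages of $S_i$ and $S_i^2$ are thus $\delta\mu_i$ and
$\sigma^2/2-\lambda\mu_i^2$, with $\lambda=\sigma^2/2-\delta^2$. In terms
of $v=\mu_3\cosh\tau$,
\begin{equation*}
Q=\sigma^2+(1+\tfrac12\sigma^2)y^2+2\delta yv-\lambda v^2-\lambda\mu_1^2 .
\end{equation*}
Completing a square, we obtain
\begin{multline*}
(1+\sigma^2)(y^2+2\delta yv)-(Q-\sigma^2)\\
=\tfrac12\sigma^2(y+2\delta v)^2+(\lambda-2\delta^2\sigma^2)v^2
+\lambda\mu_1^2 .
\end{multline*}
The right-hand side is nonnegative if $\lambda\ge2\delta^2\sigma^2$. This
condition reads $4\delta^4-7\delta^2+1\ge0$, that is,
$\delta^2\le(7-\sqrt{33})/8$.

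Next, $4y^2=e^\zeta(s_1^2+s_2^2)-2$ and
$\beta_{1,2}=\alpha(1\pm\delta\mu_3)/2$. Equation~\eqref{eq:s} then gives
$\partial_\zeta y^2=-\delta yv$, and hence
\begin{equation*}
e^{-\zeta/2}(y^2+2\delta yv)=-2\,\partial_\zeta(e^{-\zeta/2}y^2).
\end{equation*}
Together with $\sqrt Q\le\sigma+(Q-\sigma^2)/(2\sigma)$, these relations
imply
\begin{equation*}
e^{-\zeta/2}\sqrt Q\le\sigma e^{-\zeta/2}
-\frac{1+\sigma^2}{\sigma}\,\partial_\zeta(e^{-\zeta/2}y^2).
\end{equation*}
The function $y^2$ is nonnegative, vanishes at the entrance and is
continuous across the wave plates. Integrating from $\zeta=0$ to $d$
therefore gives $\int_0^Lf\,dz\le2\sigma(1-e^{-d/2})$. By
Eq.~\eqref{eq:f}, no stack exceeds Eq.~\eqref{eq:crossed} in the limit
$\epsilon\to0$.

\end{document}
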